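\documentclass[11pt]{amsart}

\usepackage{amssymb,bm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{bigtheorem}{Theorem}
\renewcommand{\thebigtheorem}{\Alph{bigtheorem}}
\numberwithin{equation}{section}

\newcommand{\kk}{{\bm{k}}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bs}{\backslash}
\newcommand{\vol}{\operatorname{vol}}
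\newcommand{\inv}{\operatorname{inv}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\CL}{\operatorname{CL}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\begin{document}

\title[Arithmetic volumes via Jensen's formula]{Arithmetic volumes of unitary Shimura varieties via Jensen's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bruinier and Howard computed the arithmetic volume of the Hodge bundle on the integral model of a $\mathrm{GU}(n-1,1)$ Shimura variety. We give a short proof of their formula, for all $n$ and including the terms at the ramified primes. The proof uses neither Borcherds products nor generating series. A modular form with special divisor is obtained from a Hecke operator, normalized by its value at a cusp, and integrated by Jensen's formula.
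\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents


\section{Introduction}

On an integral model of a PEL Shimura variety, the metrized Hodge bundle has a top arithmetic self-intersection number, called its arithmetic volume. For the modular curve this number was found by Bost and K\"uhn \cite{Kuhn}, and involves $\zeta'(-1)/\zeta(-1)$. Formulas of the same kind are due to Kudla-Rapoport-Yang \cite{KRY} and Yuan \cite{Yuan} for Shimura curves, to Bruinier-Burgos-K\"uhn \cite{BBK} for Hilbert modular surfaces, and to H\"ormann \cite{Hor}, up to logarithms of bad primes, for orthogonal Shimura varieties. Bruinier and Howard \cite{BH} proved an exact formula for $\mathrm{GU}(n-1,1)$ in every dimension. More recently Guo \cite{Guo} has treated compact unitary Shimura varieties over totally real fields other than $\Q$, with different lattices at the ramified primes.

Both \cite{BH} and \cite{Guo} extract the volume from a generating series of arithmetic divisors. In \cite{BH} the modularity of this series is imported from \cite{BHKRY}, where it is deduced from a long calculation of the divisors of Borcherds products on the integral model. Our purpose is to prove the formula of Bruinier and Howard without this theory.

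\subsection{The volume formulas}

Let $\kk\subset\C$ be an imaginary quadratic field with ring of integers $\co$, odd discriminant $-D$, and quadratic character $\eps$. Write $o(D)$ for the number of primes dividing $D$. Let $W$ be a $\kk$-hermitian space of signature $(n-1,1)$, $n\ge1$, which is \emph{relevant}, meaning that it contains a self-dual $\co$-lattice. Put $\inv_\ell(W)=(\det W,-D)_\ell$.

Pappas \cite{Pap} and Kr\"amer \cite{Kra} constructed a regular $\co$-stack of principally polarized abelian schemes $A$ with $\co$-action of signature $(n-1,1)$. Let $\calM_W$ be the open and closed substack whose complex points are those for which $H_1(A,\Q)$ is \emph{strictly similar} to $W$, that is, isometric to $W$ up to a positive rational factor. The Hodge bundle $\omega=\det\Lie(A)^{-1}$ has the metric
\begin{equation}\label{metric}
\|\eta\|^2=\frac{1}{(2\pi)^{\dim A}}\left|\int_{A(\C)}\eta\wedge\bar\eta\right| .
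\end{equation}
Its \emph{complex volume} $\vol_\C(\widehat\omega)$ is the orbifold integral of $c_1(\widehat\omega)^{n-1}$ over $\calM_W(\C)$. Its \emph{arithmetic volume} $\widehat{\vol}(\widehat\omega)$ is the arithmetic degree of $\widehat\omega^n$ on the toroidal compactification, in the sense of Burgos-Kramer-K\"uhn \cite{BKK}. The normalizations are those of \cite{BH}, and are recalled in \S\ref{ss:heights}.

With the convention that $L(s,\eps^j)=\zeta(s)$ for even $j$, set
\[
\mathbf a_j(s)=\frac{D^{j/2}\,\Gamma(s+j)\,L(2s+j,\eps^j)}{2^j\pi^{s+j}} .
\]
Let $\mathbf A_W(s)=\mathbf a_1(s)\cdots\mathbf a_n(s)$ for odd $n$, and for even $n$ let
\[
\mathbf A_W(s)=\mathbf a_1(s)\cdots\mathbf a_n(s)\prod_{\ell\mid D}\Big(1+\leg{-1}{\ell}^{n/2}\inv_\ell(W)\,\ell^{-s-n/2}\Big).
\]
Finally, writing $\gamma$ for Euler's constant, put
\[
h_0=-\frac{L'(0,\eps)}{L(0,\eps)}-\frac{\log D}{2},\qquad
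C_0(n)=2\log\frac{4\pi e^\gamma}{\sqrt D}-(n-4)h_0 .
\]
The following is Theorem A of \cite{BH}. Its two parts are proved below as Theorems \ref{thm:complex} and \ref{thm:arithmetic}.

\begin{bigtheorem}[Bruinier-Howard]\label{thm:main}
For every $n\ge1$ and every relevant $W$, the Hodge bundle on $\calM_W$ satisfies
\begin{equation}\label{main complex}
\vol_\C(\widehat\omega)=\mathbf A_W(0)\cdot
\begin{cases}2^{n-1}&\text{if $n$ is odd}\\ 2^{n-o(D)}&\text{if $n$ is even}\end{cases}
\end{equation}
and
\begin{equation}\label{main arithmetic}
\widehat{\vol}(\widehat\omega)=\left(2\frac{\mathbf A_W'(0)}{\mathbf A_W(0)}-nC_0(n)+\log D\right)\vol_\C(\widehat\omega).
\end{equation}
\end{bigtheorem}

\subsection{The method, and its relation to earlier work}

To argue by induction on $n$, one needs a modular form $F$ whose divisor is a combination of smaller Shimura varieties. Our main observation is that, after adding level structure at an auxiliary prime $p$, one can take $F$ to be \emph{finite and nonzero at a given cusp}. No formula for $F$ is then needed. Its value at the cusp determines its integral normalization. The same value, together with the divisor, determines the integral of $\log\|F\|$ by a form of Jensen's formula. The $L$-functions appear when one counts the components of the divisor that meet a horosphere. The existence of $F$ follows from the mean ergodic theorem for a single Hecke operator.

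Besides the modularity theorem, this removes from the proof the regularized theta lifts, the Siegel-Weil formula, the integral comparison of tautological and Hodge bundles, the analysis of integral Kudla-Rapoport divisors, Bella\"iche's theorem on Fourier coefficients, and the volume formula of \cite{KRY}. The only heights taken as known are those of a CM elliptic curve and of the modular curve. We also use the basic geometry of the integral model, listed in \S\ref{ss:models}. We do not reprove the further results of \cite{BH} on the coefficients of the generating series.

Several ingredients come from earlier work. Induction through special divisors is the strategy of \cite{BBK,Hor,BH}. Working modulo logarithms of auxiliary primes, and then varying the primes, is a device of \cite{BBK,BH}. Heights of compact curves are deduced from a noncompact surface already in \cite{BBK}. The use of the normal fibers of Pappas's model to control vertical divisors from the boundary is taken from \cite{BHKRY}. Theorem \ref{thm:jensen} is an analogue of Rohrlich's modular Jensen formula \cite{Roh}, proved by Rankin-Selberg unfolding; see \cite{HIPT} for hyperbolic $3$-space, and \cite{Kud,BK} for other evaluations of such integrals. The Hecke argument is in the spirit of the Manin-Drinfeld theorem \cite{Dri}. The calculation on $X_0(D)$ in \S\ref{ss:curve} is a variant of one in \S2 of \cite{HowCurves}.

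\subsection{Outline of the paper}

Sections \ref{s:jensen} and \ref{s:KR} take place over $\C$. In \S\ref{s:jensen} we prove Jensen's formula. In \S\ref{s:KR} we evaluate its terms for Kudla-Rapoport divisors, and construct $F$. In \S\ref{s:models} we collect what is needed about integral models and heights. Theorem \ref{thm:main} is proved in \S\ref{s:volumes}.

\subsection{Notation and conventions}\label{ss:notation}

We write $r=n-1$, $Q(x)=\langle x,x\rangle$, and $dd^c=\frac{i}{2\pi}\partial\bar\partial$. The notation $a\equiv_M b$ means that $a-b\in\sum_{\ell\mid M}\Q\log\ell$. If this holds for two coprime values of $M$, then $a=b$. A \emph{CM elliptic curve} has an action of $\co$ inducing the given embedding on its Lie algebra.

We use the following standard facts on relevant spaces of signature $(n-1,1)$; see \cite{Jac} and \S2 of \cite{KR}. They are classified by their invariants at the primes $\ell\mid D$, and are isotropic if $n\ge3$. Two self-dual lattices in the same space are everywhere locally isometric. For even $n$, strictly similar spaces are isometric. For odd $n$, scaling the form by norms of ideals gives a simply transitive action of the genus group $\CL(\kk)/\CL(\kk)^2$, of order $2^{o(D)-1}$, on the isometry classes.

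For $n\ge2$ define $W^\flat$ by $W\cong\langle1\rangle\oplus W^\flat$. It is relevant, with the same invariants as $W$. Put $\mathbf b_W=\mathbf A_W/\mathbf A_{W^\flat}$. With $\nu=\lfloor n/2\rfloor$ and $\eta_\ell=\leg{-1}{\ell}^\nu\inv_\ell(W)$, we have
\begin{equation}\label{b}
\mathbf b_W(s)=\mathbf a_n(s)\prod_{\ell\mid D}\big(1+\eta_\ell\,\ell^{-s-\nu}\big)^{(-1)^n}.
\end{equation}


\section{Eisenstein series and Jensen's formula}\label{s:jensen}

Let $V$ be a $\kk$-hermitian space of signature $(r,1)$ with $r\ge1$. We attach a Dirichlet series to a cusp and a special divisor on the associated ball quotient. Its residue is the relative volume of the divisor, and its constant term computes the integral of $\log\|F\|$.

\subsection{Coordinates at a cusp}\label{ss:coordinates}

Let $\calD$ be the space of negative complex lines in $V_\R$. Give the tautological bundle the metric $\|z\|^2=-Q(z)$, let $\Omega$ be its Chern form, and let $\omega$ be its square. For a neat arithmetic group $\Gamma\subset\SU(V)$ put $X=\Gamma\bs\calD$ and $\vol(X)=\int_X\Omega^r$. The Baily-Borel compactification $X^*$ is normal and is obtained by adding finitely many cusps, and $\omega$ extends to an ample line bundle on it. The smooth toroidal compactification is denoted $\bar X$.

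For the rest of this section fix an isotropic line $I\subset V$. Choose a generator $e$ of $I_\R$ and an isotropic $e'\in V_\R$ with $\langle e,e'\rangle=1$. Each point of $\calD$ has a unique generator $z=ae+u+e'$ with $u\perp e,e'$, and we set
\[
y(z)=\frac{-Q(z)}{|\langle z,e\rangle|^2}=-2\operatorname{Re}(a)-Q(u).
\]
In the trivialization given by this generator, a section $F$ of $\omega^k$ becomes a function $f$ with $\|F\|=|f|y^k$.

Let $N\subset\SU(V_\R)$ be the unipotent radical of the stabilizer of $I$. It acts simply transitively on the vectors $ae+u+e'$ of any given norm, with Haar measure $d(\operatorname{Im}a)\,du$. The stabilizer $\Gamma_N$ of $I$ in $\Gamma$ is a cocompact lattice in $N$. Fix $t_0>1$ so large that $\Gamma_N\bs\{y>t_0\}$ embeds in $X$. From
\begin{equation}\label{Omega}
\Omega=-dd^c\log y=d\log y\wedge d^c\log y+y^{-1}dd^cQ(u)
\end{equation}
one finds $\Omega^r=\frac{r!}{2\pi^r}\,y^{-r-1}dy\,d(\operatorname{Im}a)\,du$. Hence
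\begin{equation}\label{horoball}
\int_{\Gamma_N\bs\{y>t\}}\Omega^r=v\,t^{-r},\qquad\text{where } v=\frac{(r-1)!}{2\pi^r}\vol(\Gamma_N\bs N).
\end{equation}
It also follows from \eqref{Omega} that every smooth function $\phi$ satisfies
\begin{equation}\label{laplace}
dd^c\phi(y)\wedge\Omega^{r-1}=\tfrac1r\,y^{r+1}\big(y^{1-r}\phi'(y)\big)'\,\Omega^r .
\end{equation}

\subsection{An Eisenstein series}

For $s>0$ define a function on $X$ by
\[
\calE_s(z)=\sum_{\substack{g\in\Gamma_N\bs\Gamma\\ y(gz)\le t_0}}y(gz)^{r+s}.
\]
It differs from the usual Eisenstein series in at most one term.

\begin{lemma}\label{lem:eisenstein}
The functions $s\calE_s$ with $0<s\le1$ are uniformly bounded on $X$, and tend pointwise to $rv/\vol(X)$ as $s\to0$.
\end{lemma}

\begin{proof}
Scale the invariant Riemannian metric so that $|d\log y|=1$. A ball of radius $\rho$ then has volume $O(e^{r\rho})$. The horoballs $g^{-1}\{y>t_0\}$ are pairwise disjoint. If $t\le y(gz)\le t_0$, the corresponding horoball contains a unit ball lying within distance $\log(t_0/t)+2$ of $z$. Thus there are $O(t^{-r})$ such cosets $g$, uniformly in $z$. Summing over dyadic ranges gives $\calE_s=O(\sum_{j\ge0}2^{-js})=O(1/s)$.

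Restoring the omitted term changes $s\calE_s$ by a function tending to $0$ locally uniformly. By \eqref{laplace}, the result is an eigenfunction of the Laplacian with eigenvalue $O(s)$. By elliptic regularity, every sequence $s\to0$ has a subsequence along which $s\calE_s$ converges to a bounded harmonic function. This function is constant, because $X$ is complete and has finite volume. Unfolding gives $\int_Xs\calE_s\,\Omega^r=rvt_0^s$, which determines the constant.
\end{proof}

\subsection{Jensen's formula}

For $x\in V$ with $Q(x)>0$ put $\calD(x)=\{z\in\calD:z\perp x\}$. A \emph{special divisor} on $X$ is one whose pullback to $\calD$ is
\[
Z=\sum_xn_x\,\calD(x),
\]
where $x\mapsto n_x\in\Q$ is $\Gamma$-invariant and supported on finitely many orbits. Put $\vol(Z)=\int_Z\Omega^{r-1}$, the integral being taken on $X$. For $x\not\perp e$ put $y_x=Q(x)/|\langle x,e\rangle|^2$, and define
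\[
M_Z(s)=\frac{(r-1)!\,\Gamma(s+1)}{v\,\Gamma(s+n)}\sum_{\substack{x\bmod\Gamma_N\\ x\not\perp e}}n_x\,y_x^{\,r+s}.
\]

\begin{theorem}\label{thm:jensen}
The series $M_Z(s)$ converges absolutely for $s>0$, and has the following properties.
\begin{enumerate}
\item $\lim_{s\to0}sM_Z(s)=\vol(Z)/\vol(X)$.
\item Suppose that $r\ge2$, that $n_x=0$ whenever $x\perp e$, and that $Z$ is the divisor of a meromorphic section $F$ of $\omega^k$ on $X$. Then $f$ has a finite nonzero value $f(\infty)$ at the cusp $I$, the function $\log\|F\|$ is integrable, and
\[
\frac1{\vol(X)}\int_X\log\|F\|^2\,\Omega^r=\log|f(\infty)|^2+\lim_{s\to0}\Big(M_Z(s)-\frac{2k}s\Big).
\]
In particular $\vol(Z)=2k\vol(X)$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $x\not\perp e$, the projection of $e$ to $x^\perp$ has norm $-1/y_x$. Identify $\calD(x)$ with the unit ball in $\C^{r-1}$, with this projection as its center. Then $y=y_x(1-|w|^2)$ in the coordinate $w$ of the ball. Since $\{|w|<\rho\}$ has volume $(\rho^2/(1-\rho^2))^{r-1}$, the total volume in $\Gamma_N\bs\{y>t\}$ of the terms of $Z$ with $x\not\perp e$ is
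\[
U(t)=\sum_{\substack{x\bmod\Gamma_N\\ y_x>t}}n_x\,(y_x/t-1)^{r-1}.
\]
The sum is finite: the $y_x$ are bounded because $\langle x,e\rangle$ lies in a lattice, and only finitely many orbits of $\calD(x)$ meet the compact set $\Gamma_N\bs\{y=t\}$. Euler's beta integral gives
\begin{equation}\label{mellin}
M_Z(s)=\frac1v\int_0^\infty U(t)\,t^{r+s-1}\,dt .
\end{equation}
Enlarge $t_0$ so that it exceeds every $y_x$.

For (1) and the convergence we may assume $n_x\ge0$. Unfolding turns $\int_Z\calE_s\,\Omega^{r-1}$ into the integral of $y^{r+s}$ over the part of $Z$ in $\Gamma_N\bs\{y\le t_0\}$. By \eqref{mellin}, the vectors $x\not\perp e$ contribute $(r+s)vM_Z(s)$. If $x\perp e$ then $\calD(x)$ meets $\{y=t_0\}$, so such vectors form finitely many $\Gamma_N$-orbits. Each contributes $O(1)$ as $s\to0$, by \eqref{horoball} in one dimension less. Now apply Lemma \ref{lem:eisenstein} and dominated convergence.

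We turn to (2). Both $f$ and $1/f$ are holomorphic for $y>t_0$. They extend to the cusp because $X^*$ is normal of dimension at least $2$. Let $J(t)$ be the mean of $\log|f|^2$ over $\Gamma_N\bs\{y=t\}$.

By Levi's extension theorem $F$ is meromorphic on $X^*$, and so is a quotient of holomorphic forms. For a nonzero holomorphic form, at any cusp, the function $f$ is bounded for $y>t_0$. Moreover $J(t)$ is convex, since $J(y)$ is plurisubharmonic and $y$ is affine in $\operatorname{Re}(a)$. Hence the mean of $\big|\log|f|\big|$ is $O(t)$ as $t\to\infty$. As $r\ge2$, integrability follows from \eqref{horoball}.

For $\phi\in C_c^\infty(0,\infty)$, the Poincar\'e-Lelong formula on $\Gamma_N\bs\calD$ and \eqref{laplace} give
\[
\int U\phi'\,dt=\int_{\Gamma_N\bs\calD}\log|f|^2\,dd^c\phi(y)\wedge\Omega^{r-1}=v\int J\cdot(t^{1-r}\phi')'\,dt .
\]
Thus $U+vt^{1-r}J'$ is constant. The constant is $0$, since $U$ vanishes and $J$ is bounded for large $t$. Therefore $J(t)=\log|f(\infty)|^2+v^{-1}\int_t^\infty U(w)w^{r-1}dw$. Unfolding once more and using \eqref{mellin}, we obtain
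\begin{align*}
\frac1{rv}\int_Xs\calE_s\log\|F\|^2\,\Omega^r
&=s\int_0^{t_0}\big(J(t)+2k\log t\big)\,t^{s-1}dt\\
&=M_Z(s)+t_0^s\Big(\log|f(\infty)|^2+2k\log t_0-\frac{2k}s\Big).
\end{align*}
Let $s\to0$ and apply Lemma \ref{lem:eisenstein}. The last claim follows from the existence of the limit and from (1).
\end{proof}


\section{Kudla-Rapoport divisors}\label{s:KR}

Keep the notation of \S\ref{s:jensen}, and let $L\subset V$ be a self-dual lattice. Fix an odd prime $p\nmid D$, and a prime $q\nmid pD$ of the form $q=\varpi\bar\varpi$ with $\varpi\in\co$. There are infinitely many choices for each. Take $\Gamma$ to be the principal congruence subgroup of level $p$ in $\mathrm U(L)$, which is neat and contained in $\SU(V)$.

From now on we scale $e$ so that $L\cap I=\fc e$, where $\fc=\fb/\sqrt{\Nm\fb}\subset\C$ for a fractional ideal $\fb$. Thus $\fc\bar\fc=\co$, and $\fc$ has covolume $\sqrt D/2$. This condition determines $y$. We may choose $e'$ so that
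\[
L=\fc e\oplus\Lambda\oplus\fc e',
\]
with $\Lambda\perp e,e'$ self-dual and positive definite of rank $n-2$. Indeed, by self-duality $L\cap e^\perp$ has a complement $\fc e''$ with $\langle e,e''\rangle=1$. Since $D$ is odd there is an $\alpha\in\co$ of trace $Q(e'')$, and we take $e'=e''-\alpha e$.

Define special divisors
\[
Z(m)=\sum_{\substack{x\in L\\ Q(x)=m}}\calD(x),\qquad
Z^p(m)=\sum_{\substack{x\in L,\ Q(x)=m\\ \langle x,e\rangle\notin p\fc}}\calD(x).
\]
The first is the Kudla-Rapoport divisor of \cite{KR}. The second is a part of it that avoids the cusp $I$.

\subsection{The Dirichlet series}

Set
\begin{equation}\label{xi}
\xi(s)=\frac{\Gamma(s+1)\,\zeta_\kk(s+1)}{\pi^s\,L(1,\eps)}=\frac1s+h_0+\log\frac{2e^\gamma}{\sqrt D}+O(s).
\end{equation}
The expansion uses $L'(1,\eps)/L(1,\eps)=h_0+\log(2\pi e^\gamma/\sqrt D)$, which follows from the functional equation.

\begin{proposition}\label{prop:series}
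Let $Z$ be $Z(1)$ or $Z^p(q^i)$. For fixed $V$, the function $M_Z(s)$ depends on $L$ and $I$ only through the class of $\fb$. It is meromorphic near $s=0$, with residue independent of this class. Its average over $\CL(\kk)$ is
\[
R_Z(s)\,\xi(s)/\mathbf b_V(s),
\]
where $R_Z$ is holomorphic at $0$ with $R_Z(0)\in\Q$ and $R_Z'(0)\equiv_{pq}0$. Moreover $R_{Z(1)}=1$ and $R_{Z^p(1)}(0)\ne0$.
\end{proposition}

\begin{proof}
Let $m=q^i$. For nonzero $c\in\fc$ we count the $\Gamma_N$-orbits of vectors $x=ae+u+ce'\in L$ with $Q(x)=\tr(a\bar c)+Q(u)=m$. The group $N$ acts simply transitively on the real solutions, with Haar measure $d(\operatorname{Im}(a/c))\,d(u/c)$. So the number of orbits is $\vol(\Gamma_N\bs N)$ times the density of the integral solutions in these coordinates.

Define a positive integer $d_c$ by $\tr(\fc\bar c)=d_c\Z$, and put
\[
\delta(d)=d\cdot\frac{\#\{u\in\Lambda/d\Lambda:Q(u)\equiv m\bmod d\}}{\#(\Lambda/d\Lambda)} .
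\]
The points $u/c$ have density $(2|c|^2/\sqrt D)^{r-1}$. The equation for $a$ is solvable for a proportion $\delta(d_c)/d_c$ of them. In that case $\operatorname{Im}(a/c)$ runs through a coset of $(\sqrt D/d_c)\Z$, because the lattice $c^{-1}\fc$ has covolume $\sqrt D/(2|c|^2)$ and its real parts form $d_c\Z/(2|c|^2)$. The density is therefore $\frac12(2/\sqrt D)^r|c|^{2r-2}\delta(d_c)$. Since $y_x=m/|c|^2$, the value of $v$ in \eqref{horoball} gives
\begin{equation}\label{count}
M_{Z(m)}(s)=m^{r+s}\Big(\frac{2\pi}{\sqrt D}\Big)^r\frac{\Gamma(s+1)}{\Gamma(s+n)}\sum_{0\ne c\in\fc}\frac{\delta(d_c)}{|c|^{2+2s}} .
\end{equation}

The function $\delta$ is multiplicative, and depends only on $V$ and $m$. Write $\delta(d)=\sum_{j\mid d}\alpha(j)$. Every element of $1+\ell\Z_\ell$ is a norm from $\co_\ell^\times$, so multiplication by it preserves the distribution of $Q$ on $\Lambda_\ell$. Hence $\alpha(\ell^t)=0$ for $t>1+\operatorname{ord}_\ell(m)$. For $\ell\nmid m$, the usual count of points on a quadric over $\mathbb F_\ell$ gives, in the notation of \eqref{b},
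\[
\alpha(\ell)=\begin{cases}-\eps(\ell)^n\,\ell^{2-n}&\text{if }\ell\nmid D\\
(-1)^{n+1}\eta_\ell\,\ell^{1-\nu}&\text{if }\ell\mid D.\end{cases}
\]
In the second case we have used that $m$ is a square modulo $\ell$, and that $Q$ modulo $\ell$ factors through a nondegenerate quadratic form in $n-2$ variables whose determinant has Legendre symbol $\leg{-1}{\ell}\inv_\ell(V)$. In particular $\alpha$ is bounded.

The condition $j\mid d_c$ means $c\in\fj\fc$, where the ideal $\fj=\co\cap(j/\sqrt{-D})\co$ has norm $j^2/\gcd(j,D)$. Thus the sum in \eqref{count} equals
\[
|\co^\times|\sum_{j\ge1}\frac{\alpha(j)}{\Nm(\fj)^{1+s}}\;\zeta\big(1+s,[\fj\fb]^{-1}\big),
\]
where $\zeta(s,\cdot)$ is the partial zeta function of an ideal class. This expression is meromorphic near $s=0$, and its residue does not depend on $\fb$. Averaging over $\fb$ replaces each partial zeta function by $\zeta_\kk(1+s)/|\CL(\kk)|$, and leaves an Euler product. For $m=1$ this product is
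\[
\prod_{\ell\nmid D}\big(1-\eps(\ell)^n\ell^{-2s-n}\big)\prod_{\ell\mid D}\big(1-(-1)^n\eta_\ell\,\ell^{-s-\nu}\big)
=\frac{D^{n/2}\,\Gamma(s+n)}{2^n\pi^{s+n}\,\mathbf b_V(s)},
\]
by \eqref{b}. The class number formula $L(1,\eps)=2\pi|\CL(\kk)|/(|\co^\times|\sqrt D)$ now proves the claim for $Z(1)$.

Passing to $m=q^i$ introduces the factor $q^{i(r+s)}$, and replaces the Euler factor at $q$ by an element of $\Q[q^{-s}]$. Passing to $Z^p(m)$ removes the $c$ with $p\mid d_c$, and so replaces the Euler factor at $p$ by $1-p^{-2-2s}$. This proves the remaining claims.
\end{proof}

\subsection{A modular form with special divisor}

\begin{proposition}\label{prop:form}
Assume $n\ge3$. Some $\Z$-linear combination of the divisors $Z^p(q^i)$, $i\ge0$, is the divisor of a meromorphic section of $\omega^k$ on $X$ with $k\ne0$.
\end{proposition}

\begin{proof}
Let $\Gamma_q$ be the principal congruence subgroup of level $p$ in $\SU(L[1/q])$. It is finitely generated, like every $S$-arithmetic subgroup of a semisimple group. Both $\SU(V_\R)$ and $\SU(V_q)\cong\SL_n(\Q_q)$ are noncompact. By strong approximation, $\Gamma_q$ is therefore dense in $\SU(V_\R)$ and $\Gamma$ is dense in $\SL_n(\Z_q)$. See Chapters 5 and 7 of \cite{PR} for these facts. Choose a union of double cosets $\Gamma g_1\sqcup\dots\sqcup\Gamma g_t$ that generates $\Gamma_q$, and put
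\[
T=\tfrac1t(g_1^*+\dots+g_t^*).
\]
This Hecke operator acts compatibly on differential forms, cohomology, $\Q$-divisors, and the analytic Picard group $\Pic(X)_\Q$. It fixes $\omega$ and $\Omega$, and preserves volumes of divisors.

\emph{Step 1: the $\Q$-span of the $Z^p(q^i)$ is stable under $T$.} The set
\[
\Sigma=\{x\in L[1/q]:Q(x)=1,\ \langle x,e\rangle\notin p\fc[1/q]\}
\]
is stable under $\Gamma_q$. Consider the divisors $\sum_{x\in\Sigma}\varphi(x)\calD(x)$, where $\varphi$ is a $\Gamma$-invariant, locally constant, compactly supported, $\Q$-valued function on $\{x\in V_q:Q(x)=1\}$. They form a $T$-stable space. By density, each $\varphi$ is invariant under $\SL_n(\Z_q)$.

Write $L_q=\Z_q^n\times\Z_q^n$ with $Q(x_1,x_2)=x_1\cdot x_2$. The $\SL_n(\Z_q)$-orbit of a vector of norm $1$ is determined by the valuations of $x_1$ and $x_2$ (compare Lemma 2.1 in part III of \cite{Guo}). Indeed, one may take $x_1=(q^{-a},0)$ and $x_2=(q^a,w)$ with $w\in\Q_q^{n-1}$. The stabilizer of $x_1$ acts on $w$ through $\SL_{n-1}(\Z_q)$ and translations by $q^a\Z_q^{n-1}$, and $n-1\ge2$. So $\varphi$ is a linear combination of characteristic functions of lattices $\varpi^{-a}\bar\varpi^{-b}L_q$ with $a+b\ge0$. Such a lattice gives the divisor $Z^p(q^{a+b})$.

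\emph{Step 2: the action of $T$ on cohomology.} For $i=1,2$, the operator $T$ has norm at most $1$ on the $L^1$ and $L^2$ spaces of $i$-forms on $X$. If an $L^2$ form is fixed by $T$, then by strict convexity it is fixed by every $g_j$. It is then invariant under $\Gamma_q$, hence under $\SU(V_\R)$. So it is $0$ if $i=1$, and a multiple of $\Omega$ if $i=2$. By von Neumann's ergodic theorem, the means $\frac1l\sum_{j<l}T^j\beta$ of any $L^2$ form $\beta$ converge to such an invariant form. As $X$ has finite volume, approximation gives the same conclusion in $L^1$ for integrable $\beta$.

Let $H^i\subset H^i(X,\Q)$ be the space of classes represented by smooth integrable forms. It is finite dimensional and $T$-stable. Convergence of closed forms in $L^1$ implies convergence of their classes, by Poincar\'e duality. Hence $T$ has no nonzero fixed vector in $H^1\oplus H^2/\Q\Omega$. Its characteristic polynomial $P$ on this space has rational coefficients, and $P(1)\ne0$.

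The space $H^i$ contains the image of $H^i(\bar X,\Q)$. Indeed, local coordinates at the boundary of $\bar X$ are given by $u$ and $\exp(\lambda a)$ for some $\lambda>0$. By \eqref{Omega}, their differentials have norm $O(y^{1/2})$. A smooth form on $\bar X$ of degree at most $2$ thus has norm $O(y)$, which is integrable because $r\ge2$.

\emph{Step 3.} Put $Z_0=Z^p(1)$. By Step 2 there is a $k_0\in\Q$ such that the algebraic class $P(T)Z_0-k_0\omega$ vanishes in $H^2(X,\Q)$. The kernel of $H^2(\bar X,\Q)\to H^2(X,\Q)$ is spanned by boundary divisors, so this class is the restriction of an element of $\Pic^0(\bar X)_\Q$. It therefore lies in the image of the map $H^1\otimes\R\to\Pic(X)_\Q$ given by flat unitary bundles, and so is killed by $P(T)$. Thus
\[
P(T)^2Z_0=k_0P(1)\,\omega\quad\text{in }\Pic(X)_\Q .
\]
By Step 1, a nonzero multiple $Z$ of the left side is a divisor of the required shape. We have $\vol(P(T)^2Z_0)=P(1)^2\vol(Z_0)$, which is nonzero by Theorem \ref{thm:jensen}(1) and Proposition \ref{prop:series}. Hence $k\ne0$ by Theorem \ref{thm:jensen}(2).
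\end{proof}


\section{Integral models and arithmetic intersection theory}\label{s:models}

In this section $n\ge2$. We recall the geometry of $\calM_W$ and compute the Hodge metric at a cusp. We then express the ratio of the two volumes as a height that behaves simply under isogenies. Number fields $K$ satisfy $\kk\subset K\subset\bar\Q\subset\C$, and $\sigma$ always runs over the $\kk$-embeddings $K\to\C$.

\subsection{The integral model}\label{ss:models}

For an odd prime $p\nmid D$, let $\calM_W(p)$ be the finite \'etale cover of $\calM_W$ over $\co[1/p]$ defined by full level $p$ structure. Let $\bar\calM_W(p)$ be its toroidal compactification, the regular projective flat $\co[1/p]$-scheme on which the arithmetic volume is defined. We need the following properties, due to Pappas \cite{Pap}, Kr\"amer \cite{Kra}, and Howard \cite{HowII}. They are summarized in \S2.3 and \S3.7 of \cite{BHKRY}, and pass from level $1$ to level $p$ by Abhyankar's lemma; see also \cite{MP}.

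\begin{itemize}
\item[(M1)] The fibers of $\bar\calM_W(p)$ are geometrically reduced. It is smooth away from an \emph{exceptional divisor}, which lies over $D$ and does not meet the boundary. The abelian scheme $A$ is constant on each geometric component of this divisor.
\item[(M2)] The morphism from $\calM_W(p)$ to Pappas's model is an open immersion away from the exceptional divisor. If $n\ge3$, Pappas's model has geometrically normal fibers.
\item[(M3)] The boundary is a divisor, smooth over $\co[1/p]$. The abelian scheme $A$ extends to a semi-abelian scheme $G$ with $\co$-action, and $\omega$ is extended as $\det\Lie(G)^{-1}$. Over the boundary, $G$ is an extension of an abelian scheme $A'$ by a torus $\mathbb T$ of rank $2$.
\end{itemize}
We also use Proposition I.2.7 of \cite{FC}:
\begin{itemize}
\item[(M4)] Over a normal noetherian base, a homomorphism of semi-abelian schemes given on a dense open set extends uniquely.
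\end{itemize}

The complex uniformization is as follows; see \S3 of \cite{KR}. A component of $\calM_W(p)(\C)$ is $X=\Gamma\bs\calD$, where $\Gamma$ is the level $p$ subgroup of $\mathrm U(\fa)$ for a self-dual lattice $\fa$ in a space strictly similar to $W$. The fiber of $A$ at $z$ is $\fa_\R/\fa$, with complex structure $i$ on $z^\perp$ and $-i$ on $z$. Thus $\Lie(A_z)\cong(\fa_\R/z)\oplus z^\vee$, and the Hodge bundle is isometric to the bundle $\omega$ of \S\ref{ss:coordinates}. Its Chern form is $2\Omega$.

For a complex CM elliptic curve $E$, the lattice
\begin{equation}\label{L}
L=\Hom_\co(H_1(E,\Z),\fa),\qquad Q(x)=x^\vee\circ x,
\end{equation}
is self-dual, where $x^\vee$ is the adjoint for the polarizations. Evaluation at a unit vector of $H_1(E,\R)$ identifies $L_\R$ with $\fa_\R$. Then $\fa=\fc_0L$, where $\fc_0=\fb_0/\sqrt{\Nm\fb_0}$ for an ideal $\fb_0$. Hence $L$ and $\fa$ define the same $\calD$, the same $\Gamma$, and the same function $y$ at each cusp. A nonzero $x\in L$ comes from a homomorphism $E\to A_z$ exactly when $z\perp x$.

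\subsection{The Hodge metric at a cusp}

Let $b\in\bar X(\C)$ lie over the cusp $I$, and let $t_1,t_2$ be a basis of the characters of $\mathbb T_b$. If $\eta$ generates $\omega$ near $b$, write
\[
\eta(b)=\frac{dt_1}{t_1}\wedge\frac{dt_2}{t_2}\otimes\eta',\qquad\eta'\in\det\Lie(A'_b)^{-1}.
\]

\begin{lemma}\label{lem:cusp}
The abelian variety $A'_b$ is a product of $n-2$ CM elliptic curves, and $\|\eta(z)\|/y(z)\to2\pi\|\eta'\|$ as $z\to b$.
\end{lemma}

\begin{proof}
As for any semi-abelian degeneration, $H_1(G_b,\Z)$ is the lattice $\fa\cap e^\perp$ of local monodromy invariants, and its elements are holomorphic sections of $\Lie(G)$ near $b$. The sublattice $H_1(\mathbb T_b,\Z)$ is $\fa\cap\C e$. The quotient is a positive definite self-dual lattice $\Lambda'$, and $A'_b=\Lambda'_\R/\Lambda'$. Writing $\Lambda'$ as a direct sum of ideals proves the first claim.

The form $Q_z(x)=\frac2{\sqrt D}\big(Q(x_{z^\perp})-Q(x_z)\big)$ is hermitian and positive definite on $\Lie(A_z)$, and gives $\fa$ covolume $1$. So for any basis $x_1,\dots,x_n$ of $\Lie(A_z)$, definition \eqref{metric} reads
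\[
\|\eta\|^2=\pi^{-n}\,|\eta(x_1\wedge\dots\wedge x_n)|^2\big/\det\big(Q_z(x_i,x_j)\big).
\]
The same holds for $A'_b$, with the form $\frac2{\sqrt D}Q$. Take $x_1,x_2$ to be a $\Z$-basis of $\fa\cap\C e$, and let $x_3,\dots,x_n\in\fa\cap e^\perp$ lift a basis of $\Lie(A'_b)$.

As $Q(e_{z^\perp})=-Q(e_z)=1/y$, we have $Q_z(\alpha e,\beta e)=\frac4{y\sqrt D}\operatorname{Re}(\alpha\bar\beta)$. By the normalization of $e$, the Gram determinant of $x_1,x_2$ is $4/y^2$. Their orthogonal complement in $\Lie(A_z)$ is $e^\perp\cap z^\perp$, which maps isometrically onto $\Lambda'_\R$. Finally $\eta(x_1\wedge\dots\wedge x_n)$ tends to $\pm(2\pi i)^2\eta'(x_3\wedge\dots\wedge x_n)$. Hence $\|\eta\|^2/y^2$ tends to $\frac14\pi^{-2}(2\pi)^4\|\eta'\|^2=4\pi^2\|\eta'\|^2$.
\end{proof}

In particular, the extension of $\omega$ to $\bar X$ is the pullback of its extension to $X^*$.

\subsection{Volumes and heights}\label{ss:heights}

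A line bundle $\omega$ with a smooth metric on a projective $\co_K$-scheme assigns a height to every cycle; see \S3.2 of \cite{BGS}. This height satisfies the projection formula. A subvariety of the fiber at a prime $\mathfrak P$ has height equal to its degree times $\log\Nm\mathfrak P$. If $\calY$ is integral and flat of relative dimension $d$, and $F$ is a nonzero rational section of $\omega^k$ on $\calY$, then
\begin{equation}\label{induction}
k\hgt(\calY)=\hgt(\dv F)-\sum_\sigma\int_{\calY^\sigma(\C)}\log\|F\|^2\,c_1(\widehat\omega)^d .
\end{equation}
Put $\deg(\calY)=\sum_\sigma\int_{\calY^\sigma(\C)}c_1(\widehat\omega)^d$, an integer. Over $\co_K[1/p]$, heights are defined modulo $\Q\log p$. In this normalization, the Chowla-Selberg formula (\S1.5 of \cite{Del}) says that the Hodge bundle of a CM elliptic curve over $\co_K$ satisfies
\begin{equation}\label{CS}
\hgt(\Spec\co_K)=[K:\kk]\,h_0 .
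\end{equation}

Call $(Y,A)$ a \emph{family} if $Y$ is a connected finite \'etale cover of a component of some $\calM_W(p)_{\bar\Q}$, and $A\to Y$ is isogenous to the product of the universal abelian scheme and a constant abelian variety. A \emph{model} of $(Y,A)$ consists of a normal integral scheme $\calY$, projective and flat over some $\co_K$, a generically finite surjection $\calY_K\to\bar Y$, and a semi-abelian scheme over $\calY$ extending the pullback of $A$. Models exist by Gabber's lemma (Lemme 1.6 of \cite{Del}), which says that an abelian scheme over a dense open set has a semi-abelian extension after a proper surjective base change. By (M4), any two models are dominated by a third on which their Hodge bundles agree.

The Hodge metric is singular at the cusps, so we truncate it. Fix a smooth convex function $\chi$ with $\chi(t)=0$ for $t\le-1$ and $\chi(t)=t$ for $t\ge1$. For large $\tau$, modify the metric near each cusp of each $Y^\sigma$ by setting
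\[
\|\cdot\|_\tau=e^{-\chi(\log y-\tau)}\,\|\cdot\| .
\]
This metric is smooth on $\bar Y^\sigma$, and constant along each boundary component. Its Chern form is $2(1-\chi')\Omega+2\chi''\,d\log y\wedge d^c\log y$. By \eqref{Omega}, this lies between $0$ and a multiple of $\Omega$ independent of $\tau$. Moreover $0\le\chi(\log y-\tau)\le\log y$, and $\log y$ is integrable near the cusp. By dominated convergence,
\begin{equation}\label{limit}
\int\log\|F\|_\tau^2\;c_1(\widehat\omega_\tau)^d\longrightarrow\int\log\|F\|^2\;c_1(\widehat\omega)^d\qquad(\tau\to\infty)
\end{equation}
whenever $\log\|F\|$ is integrable. Likewise, degrees may be computed with $c_1(\widehat\omega)=2\Omega$. Write $\hgt_\tau$ for the height defined by $\|\cdot\|_\tau$.

\begin{lemma}\label{lem:height}
The limit $h(Y,A)=\lim_{\tau\to\infty}\hgt_\tau(\calY)/\deg(\calY)$ exists. It is independent of the model and of the scaling of the functions $y$, and is unchanged on passing to a finite \'etale cover of $Y$. Furthermore:
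\begin{enumerate}
\item If $A_1\to A_2$ is an isogeny of degree $M$, then $h(Y,A_1)\equiv_Mh(Y,A_2)$.
\item If $E$ is a CM elliptic curve, then $h(Y,E\times A)=h(Y,A)+(\dim Y+1)h_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a section $F_0$ of a positive power of $\omega$ on $\bar Y$ with no zeros on the boundary. This is possible because $\omega$ is ample on $Y^*$. Then $\hgt_\tau(\dv F_0)$ does not depend on $\tau$ once $\tau$ is large. By \eqref{limit}, $\hgt_\tau(\calY)$ converges, and its limit is given by \eqref{induction} with $F=F_0$ and the untruncated metric. The independence claims follow from this and the projection formula.

In (1), the isogeny extends to a common model by (M4). It identifies the Hodge bundles away from $M$, and multiplies $\|\cdot\|^2$ by $M$. In (2), the Hodge bundle is tensored with a bundle pulled back from $\Spec\co_K$. Such a bundle has square zero, so the claim follows from \eqref{CS} and the binomial formula.
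\end{proof}

\begin{proposition}\label{prop:components}
All components $X$ of all the $\calM_W(p)_{\bar\Q}$ have the same height $h(X,A)$. Calling it $h(W)$, we have $\widehat{\vol}(\widehat\omega)=h(W)\vol_\C(\widehat\omega)$.
\end{proposition}

\begin{proof}
Let $\fa$ and $\fa'$ be the lattices of two components, and let $M\ge1$. By \S\ref{ss:notation} there is an ideal $\fb$ prime to $M$ such that $\fb\fa$, with its form divided by $\Nm\fb$, is a self-dual lattice in a space isometric to $\fa'_\Q$. It is locally isometric to $\fa'$. Weak approximation for the unitary group then gives a strict similitude $\fa_\Q\to\fa'_\Q$ matching the two lattices at all primes dividing $M$. Over a common cover, the two abelian schemes are thus related by an isogeny of degree prime to $M$. Applying this twice gives isogenies of coprime degrees, so the heights are equal by Lemma \ref{lem:height}(1).

By definition, $\widehat{\vol}(\widehat\omega)$ is congruent modulo $\Q\log p$ to the arithmetic degree of $\widehat\omega^n$ on $\bar\calM_W(p)$, divided by the degree of the level cover. Choose $F_0$ as in the last proof, on the whole generic fiber of $\bar\calM_W(p)$. Proposition 7.56 of \cite{BKK} says that this arithmetic degree is computed by the right side of \eqref{induction}, with $F=F_0$ and the untruncated metric. After base change to a large $\co_K$, the components of $\bar\calM_W(p)$ are models away from $p$. Hence $\widehat{\vol}(\widehat\omega)\equiv_ph(W)\vol_\C(\widehat\omega)$. Now vary $p$.
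\end{proof}


\section{The volume calculations}\label{s:volumes}

Both formulas are proved by comparing $W$ with $W^\flat$ when $W$ is isotropic. These comparisons link all relevant spaces. Indeed, the spaces of dimension $3$ are isotropic and form a single strict similarity class, and every space of dimension $2$, isotropic or not, is $W^\flat$ for one of them.

\subsection{The complex volume formula}

\begin{theorem}\label{thm:complex}
Formula \eqref{main complex} holds for all $n\ge1$.
\end{theorem}

\begin{proof}
Let $\calS_W$ be the complex orbifold of pairs $(E,A)$, with $E$ a CM elliptic curve and $A\in\calM_W(\C)$, for which the lattice \eqref{L} spans a space isometric to $W$. This space is $H_1(A,\Q)$ scaled by the norm of an ideal in the class of $H_1(E,\Z)$. By \S\ref{ss:notation}, the covering $\calS_W\to\calM_W(\C)$ has degree $\mu=|\CL(\kk)|/|\co^\times|$ for even $n$, and $2^{1-o(D)}\mu$ for odd $n$. Since $c_1(\widehat\omega)=2\Omega$, formula \eqref{main complex} is equivalent to
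\begin{equation}\label{S}
\int_{\calS_W}\Omega^{n-1}=2^{1-o(D)}\mu\,\mathbf A_W(0).
\end{equation}

A homomorphism $x:E\to A$ with $x^\vee\circ x=1$ is the same as a splitting $A=E\times A^\flat$ compatible with the polarizations and $\co$-actions. So the orbifold of triples $(E,A,x)$, which is $Z(1)$ on each component of $\calS_W$, is $\calS_{W^\flat}$. If $W$ is isotropic, Theorem \ref{thm:jensen}(1) and Proposition \ref{prop:series} give $\vol(Z(1))/\vol(X)=1/\mathbf b_W(0)$ on a finite cover $X$ of each component. Thus \eqref{S} holds for $W$ if and only if it holds for $W^\flat$.

Both sides of \eqref{main complex} depend only on the strict similarity class of $W$, so we are reduced to $n=1$. In that case $\calM_W(\C)$ has mass $\mu$, which is $\mathbf a_1(0)$ by the class number formula.
\end{proof}

\subsection{The inductive step}

\begin{theorem}\label{thm:step}
If $n\ge3$, then
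\begin{equation}\label{step}
h(W)=h(W^\flat)+(n-1)h_0-C_0(n)+2\frac{\mathbf b_W'(0)}{\mathbf b_W(0)} .
\end{equation}
\end{theorem}

\begin{proof}
Choose $p$ and $q$ as in \S\ref{s:KR}. Since they can be varied, it suffices to prove \eqref{step} with $\equiv_{pq}$ in place of equality.

Let $E$ be the CM elliptic curve $\C/\co$, and let $X$ be a component of $\calM_W(p)_{\bar\Q}$ whose lattice $\fa$ lies in $W$. For a large number field $K$, let $\calX$ be the component of $\bar\calM_W(p)\otimes_\co\co_K$ containing $X$. It is normal by (M1). We take $K$ so large that $X$ and its boundary components are defined over $K$, and that $E$ has good reduction and rational $p$-torsion. Fix a boundary component $\calB\subset\calX$. Enlarging $K$, fix a point $b\in\calB(K)=\calB(\co_K[1/p])$ over which $\mathbb T$ is split.

\emph{Step 1: divisors that avoid $\calB$.} The level structure makes $A[p]$ constant over $X$. Let $H\subset A[p](X)$ be the subgroup of sections that extend to sections of $G$ near $\calB$. Consider the finite unramified $X$-scheme classifying $\co$-linear homomorphisms $x:E\to A$ with
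\[
x^\vee\circ x=m\quad\text{and}\quad x(E[p])\not\subset H,
\]
and let $Z^p(m)$ be its image divisor. We claim that the closure of $Z^p(m)$ in $\calX$ does not meet $\calB$.

The scheme $G[p]$ is \'etale and separated over the normal scheme $\calX$. So the closure in $G[p]$ of a section $\beta\in A[p](X)$ is a connected component, and maps isomorphically onto an open set $\mathcal U_\beta\subset\calX$. The intersection $\mathcal U_\beta\cap\calB$ is also closed, because $G[p]$ is finite over $\calB$. It is therefore empty unless $\beta\in H$. If the claim failed, there would be a discrete valuation ring mapping to $\calX$, with closed point in $\calB$, and with an $x$ as above over its fraction field. By (M4), $x$ would extend to a homomorphism $E\to G$ over this ring. Then $\mathcal U_\beta$ would meet $\calB$ for every $\beta\in x(E[p])$, contradicting $x(E[p])\not\subset H$.

For each $\sigma$, let $L^\sigma$ be the lattice \eqref{L} of $E^\sigma$ and $X^\sigma$, and let $I^\sigma$ be the cusp below $\calB^\sigma$. The completions of $L^\sigma$ are determined by Tate modules, so $L^\sigma_\Q\cong W$ for all $\sigma$. The group $H=G_b[p]$ corresponds to the image modulo $p$ of $\fa^\sigma\cap e^\perp$. Thus $x(E[p])\subset H$ means $\langle x,e\rangle\in p\fc$, and $Z^p(m)^\sigma$ is the divisor of \S\ref{s:KR} attached to $(L^\sigma,I^\sigma)$. Moreover
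\[
L^\sigma\cap I^\sigma\cong\Hom_\co\big(H_1(E^\sigma,\Z),X_*(\mathbb T_b)\big),
\]
and the cocharacter module $X_*(\mathbb T_b)$ does not depend on $\sigma$. By the theory of complex multiplication, the ideal classes of the $L^\sigma\cap I^\sigma$ are therefore equidistributed in $\CL(\kk)$.

\emph{Step 2: a modular form that is a unit along $\calB$.} Proposition \ref{prop:form} gives a section $F$ of $\omega^k$, $k\ne0$, whose divisor $Z$ on $X$ is a combination of the $Z^p(q^i)$. It is meromorphic on $X^*$, hence algebraic. As $Z$ is defined over $K$ and determines $F$ up to a scalar, we may assume that $F$ is defined over $K$. We enlarge $K$ so that the components of $Z$ are also defined over $K$.

Every closed fiber of $\calX$ has exactly one non-exceptional component. Indeed, the fiber is connected by Zariski's connectedness theorem. It remains connected when the boundary is removed, since it is smooth there. Its interior thus maps into a single irreducible component of the normal fiber of Pappas's model, and (M2) applies.

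The multiplicities of $F$ along these components define a fractional ideal of $\co_K[1/p]$. After replacing $F$ by a power and multiplying by a scalar, we may assume that they all vanish. Then
\begin{equation}\label{divF}
\dv F=\bar Z+(\text{exceptional components})+(\text{boundary components}),
\end{equation}
where $\bar Z$ is the closure of $Z$. The component $\calB$ does not occur, because $f(\infty)$ is finite and nonzero. By Step 1 and (M1), $F$ generates $\omega^k$ in a neighborhood of $\calB$. Hence
\[
b^*F=\Big(\frac{dt_1}{t_1}\wedge\frac{dt_2}{t_2}\Big)^k\otimes F',
\]
where $F'$ generates the $k^{\rm th}$ power of the Hodge bundle of $A'_b$ over $\co_K[1/p]$. Lemma \ref{lem:cusp} gives $|f^\sigma(\infty)|=(2\pi)^k\|F'\|_\sigma$. Together with \eqref{CS}, it follows that
\begin{equation}\label{value}
\frac1{k[K:\kk]}\sum_\sigma\log|f^\sigma(\infty)|^2\equiv_p2\log(2\pi)-(n-2)h_0 .
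\end{equation}

\emph{Step 3: the integral.} By Step 1 and Proposition \ref{prop:series}, the average of $M_{Z^\sigma}(s)$ over $\sigma$ is $R(s)\xi(s)/\mathbf b_W(s)$, with $R(0)\in\Q$ and $R'(0)\equiv_{pq}0$. Its residue is $2k$ by Theorem \ref{thm:jensen}. By \eqref{xi}, its constant term is congruent to
\[
2k\Big(h_0+\log\frac{2e^\gamma}{\sqrt D}-\frac{\mathbf b_W'(0)}{\mathbf b_W(0)}\Big).
\]
Inserting this and \eqref{value} into Theorem \ref{thm:jensen}(2), we find
\begin{equation}\label{integral}
\frac1{k[K:\kk]}\sum_\sigma\frac1{\vol(X^\sigma)}\int_{X^\sigma}\log\|F\|^2\,\Omega^r\equiv_{pq}C_0(n)-2\frac{\mathbf b_W'(0)}{\mathbf b_W(0)} .
\end{equation}

\emph{Step 4: the height of the divisor.} The exceptional components in \eqref{divF} have height $0$ by (M1). On a boundary component, $\omega$ is trivial in the generic fiber, $\|\cdot\|_\tau$ is constant, and the closed fibers are integral. So $\widehat\omega_\tau$ is there a pullback from the base. Since the component has dimension $n-1\ge2$, its height also vanishes.

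A component of $Z$ is the image of $\calD(x)$ for some $x\in\fa$ with $Q(x)=q^i$. As $\varpi^{-i}x$ has norm $1$, we have $x^\perp\cong W^\flat$. Since $q$ is split, there is a self-dual lattice $\fa^\flat\subset x^\perp$ with
\[
\fa[1/q]=\co[1/q]\,x\oplus\fa^\flat[1/q].
\]
The component is therefore the image of a finite \'etale cover $Y$ of a component of $\calM_{W^\flat}(p)_{\bar\Q}$, over which $A$ is related to $E\times A^\flat$ by an isogeny of $q$-power degree. As $Z$ is special at every $\sigma$, the metrics $\|\cdot\|_\tau$ restrict to truncations on $Y$ for large $\tau$. By the projection formula and Lemma \ref{lem:height}, the height of the closure of the component, divided by its degree, is in the limit congruent to $h(W^\flat)+(n-1)h_0$. Since $\deg(\bar Z)=k\deg(\calX)$, we conclude that
\[
\lim_{\tau\to\infty}\frac{\hgt_\tau(\dv F)}{k\deg(\calX)}\equiv_{pq}h(W^\flat)+(n-1)h_0 .
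\]

Now apply \eqref{induction} to $\calX$ and $F$, divide by $k\deg(\calX)$, and let $\tau\to\infty$ using \eqref{limit}. All the $X^\sigma$ have the same degree, so the integral becomes the left side of \eqref{integral}. This proves \eqref{step}.
\end{proof}

\subsection{The modular curve}\label{ss:curve}

The theorem of Bost and K\"uhn (Theorem 6.1 of \cite{Kuhn}) concerns the Hodge bundle, with the metric \eqref{metric}, on the compactified moduli stack of elliptic curves over $\Z$. It states that the arithmetic self-intersection, divided by the degree, is
\[
\kappa=-\frac12-\frac{\zeta'(-1)}{\zeta(-1)} .
\]

\begin{proposition}\label{prop:curve}
If $W$ is the hyperbolic plane, then
\[
h(W)=4\kappa+\sum_{\ell\mid D}\frac{\ell-1}{\ell+1}\log\ell .
\]
\end{proposition}

\begin{proof}
Take the component $X$ with $\fa=\co e\oplus\co e'$, where $e,e'$ is a hyperbolic pair. The real spans of
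\[
\Lambda_1=\Z e+\Z\sqrt{-D}\,e'\quad\text{and}\quad\Lambda_2=\Z\sqrt{-D}\,e+\Z e'
\]
are stable under $\SU(W_\R)\cong\SL_2(\R)$, which contains the complex structure of every $A_z$. These lattices thus define elliptic curves $E_1,E_2\subset A$, and $\sqrt{-D}$ defines a cyclic isogeny $\psi:E_1\to E_2$ of degree $D$. The map $E_1\times E_2\to A$ has degree $4$. On the other hand, both $A$ and $E_1\times E_2$ receive isogenies of degree $D$ from $\co\otimes E_1\cong E_1^2$. As $D$ is odd, Lemma \ref{lem:height}(1) gives $h(W)=h(X,E_1\times E_2)$.

By the projection formula we may compute this height on the stack $\calX_0(D)$ over $\Z$. Let $\widehat\omega_1,\widehat\omega_2$ be the two Hodge bundles, and $d$ their common degree. Then $\widehat\omega_1^2=\widehat\omega_2^2=d\kappa$. For $\ell\mid D$, the fiber of $\calX_0(D)$ at $\ell$ is reduced with two components \cite{DR}. On one of them, $\mathcal F_\ell$, the $\ell$-part of $\psi$ is the Frobenius, and on the other it is the Verschiebung. They have degrees $1$ and $\ell$ over the fiber of $\calX_0(D/\ell)$. Thus $\omega_1$ has degree $d/(\ell+1)$ on $\mathcal F_\ell$, and $\omega_2\cong\omega_1^\ell$ there.

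The section $\psi^*$ of $\omega_1\otimes\omega_2^{-1}$ has constant norm. Its divisor is $\sum_\ell\mathcal F_\ell$, because the composite of $\psi$ with its dual is $D$, and exactly one of the two is inseparable at each generic point of these fibers. Hence
\[
(\widehat\omega_1+\widehat\omega_2)^2=4d\kappa-(\widehat\omega_1-\widehat\omega_2)^2=4d\kappa+d\sum_{\ell\mid D}\frac{\ell-1}{\ell+1}\log\ell .
\]
Base change to $\co$ doubles this number, and $\omega_1\otimes\omega_2$ has degree $2d$.
\end{proof}

\subsection{The arithmetic volume formula}

\begin{theorem}\label{thm:arithmetic}
Formula \eqref{main arithmetic} holds for all $n\ge1$.
\end{theorem}

\begin{proof}
Let $h^*(W)$ be the quantity in parentheses in \eqref{main arithmetic}. The functional equations of $L(s,\eps)$ and $\zeta(s)$ give
\[
\frac{\mathbf a_1'(0)}{\mathbf a_1(0)}=\log\frac{4\pi e^\gamma}{D}+2h_0,\qquad
\frac{\mathbf a_2'(0)}{\mathbf a_2(0)}=\log(4\pi e^\gamma)+2\kappa .
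\]
For $n=1$ the first of these shows that $h^*(W)=h_0$, and \eqref{main arithmetic} is the Chowla-Selberg formula \eqref{CS}.

For $n\ge2$ we must show that $h(W)=h^*(W)$, by Proposition \ref{prop:components}. Since $C_0(n-1)=C_0(n)+h_0$, the function $h^*$ also satisfies the recursion \eqref{step}. Hence $h-h^*$ takes the same value at $W$ and $W^\flat$ whenever $n\ge3$. It depends only on the strict similarity class, so it takes a single value on all relevant spaces of dimension at least $2$.

We evaluate it on the hyperbolic plane, where every $\eta_\ell$ equals $1$. The two logarithmic derivatives above add up to $C_0(2)+2\kappa$, and so
\[
h^*(W)=4\kappa-2\sum_{\ell\mid D}\frac{\log\ell}{\ell+1}+\log D=4\kappa+\sum_{\ell\mid D}\frac{\ell-1}{\ell+1}\log\ell .
\]
By Proposition \ref{prop:curve}, this is $h(W)$.
\end{proof}


\end{document}
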